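# Stopping Times of Boundaries: Monotonicity and Global Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an optimal stopping boundary, written in a suitable coordinate, is the unique zero of a strongly monotone operator. The monotonicity constant is $1/2$ in every dimension and for any number of exercise dates. The same holds in continuous time when the boundary is finite and continuous. The operator controls the loss in value of the associated hitting times, and one simulated path gives an unbiased estimate of it. Using it in place of the gradient in the neural boundary method of Reppen, Soner and Tissot-Daguette, we obtain a globally convergent training algorithm. The error bound covers approximation, sampling and optimization, with absolute constants. We deduce convergence for Bermudan and American options without any assumption on the exercise region. In the Black–Scholes model, the training cost at each fixed accuracy is polynomial in the number of assets.

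## 1 Introduction

The holder of an American or Bermudan option solves the optimal stopping problem

$$v^\diamond=\sup\{v(\tau):=\mathbb E[\varphi(\tau,X_\tau)]\ :\ \tau\text{ a stopping time}\}.\tag{1.1}$$

Its solution is often described by a *stopping boundary* $f$. In suitable coordinates $(\Xi,\alpha)$, one stops as soon as $\alpha(X_t)\ge f(t,\Xi(X_t))$. Reppen, Soner and Tissot-Daguette [21] represent $f$ by a neural network and train it by gradient ascent on a relaxed value. For finitely many dates, Soner and Tissot-Daguette [22] show that a network which nearly maximizes this relaxed value is nearly optimal for (1.1).

Two questions remain. The first is whether training finds such a network. The objective is not concave, and it can have bad local maxima even on an affine family containing the optimal boundary (Example 4). The second, posed in [22], is whether convergence holds for American options.

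We answer both questions for a new training rule, which rests on a structural property of the boundary. To describe it, consider the call $e^{-rt}(\alpha(x)-\kappa)^+$ in a scale invariant model. Associate with a boundary $f$ the process

$$L_t=\alpha(X_t)\,\frac{\kappa}{f(t,\Xi(X_t))}.$$

It is the largest strike for which the rescaled boundary prescribes exercise at time $t$. Put $Y_t=e^{-rt}\alpha(X_t)$, let $m$ be the probability measure on the dates with tails $e^{-rt}$, and set

$$B_t(L)=\int_{u\ge t}\ \max_{t\le s\le u}L_s\ m(du).$$

Writing $t^+$ for the date after $t$, we define an operator $G$ by its action on adapted processes $\psi$:

$$\langle G(L),\psi\rangle=\mathbb E\sum_t\psi_t\big[(B_t(L)-B_{t^+}(L))-(Y_t-Y_{t^+})\big].$$

The construction applies to a general reward as well, with $L$ as a level-set function of the stopping region. Our main result, Theorem 4.1, has the following form.

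**Theorem (Monotonicity).** *For all $L,L'$,*

$$\langle G(L)-G(L'),L-L'\rangle\ \ge\ \tfrac12\,\mathbb E\!\int(L-L')^2\,dm .$$

*The optimal boundary corresponds to the unique zero $L^\diamond$ of $G$. Moreover, $\langle G(L),L-L^\diamond\rangle$ dominates the loss in value caused by using $L$, integrated over all strikes.*

The operator $G$ is in general not a gradient. It is computed from one path in time linear in the number of dates, and it requires no densities, nested simulation or approximation of the value function. Training along $-G$ gives the next result, stated precisely in Theorems 5.2–5.4.

**Theorem (Convergence).** *Train a network of width $n$ on $I$ paths of a $d$-dimensional Markov process. Up to the error of approximating $L^\diamond$, the mean square error in $L$ and the integrated loss in value are $O(I^{-1/2}+\sqrt{d/n})$. For every $\delta>0$ and every Bermudan or American option with finite fourth moments, the parameters can be chosen so that the expected reward of the trained rule is at least $v^\diamond-\delta$.*

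The process $L^\diamond$ is known. It is the signal in the representation theorem of Bank and El Karoui [1], a form of the Gittins index [25], and Bank and Föllmer [2] identified it as a universal exercise signal; see also [12]. He, Tan and Zou [14] prove qualitative stability of its running maximum. To our knowledge, the monotonicity of $G$ and its control of the value are new. The pathwise argument is modeled on Tanaka's inequality for the Skorokhod problem [23], applied backward in time.

The analyses of neural stopping rules in [3, 13, 22] establish that good networks exist or that near-maximizers are good, and [4] gives rates for empirical maximizers. Convergence of training is known for $Q$-learning of the *value function* with linear features [24, 6], with constants that deteriorate as the one-step discount factor tends to one. Wide networks are treated in [7] for temporal-difference learning. For boundaries and indices, there are guarantees for thresholds with finitely many contexts [5], for tabular Gittins indices [10], and for a real option model [11]. The integral equation of [18] characterizes the boundary of the American put. Finally, nested simulation solves (1.1) in polynomial time at fixed accuracy [8], without producing a boundary.

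**Structure of the paper.** Section 2 introduces the index and gives financial examples. Section 3 treats relaxed stopping rules, and Section 4 proves monotonicity. Section 5 presents the algorithm and its convergence analysis. Section 6 concludes, and Appendix A proves Proposition 2.1.

## 2 Optimal stopping

Let $\mathcal T\subset[0,\infty)$ be a compact set of dates containing $0$. Intervals of dates are always intersected with $\mathcal T$. We add a date $\infty$ and fix a filtration $(\mathcal F_t)_{t\in\mathcal T\cup\{\infty\}}$. Stopping times take values in $\mathcal T\cup\{\infty\}$, and $\min\varnothing=\infty$. Let $\mathcal S^p$ be the space of adapted processes on $\mathcal T$ with continuous paths and

$$\|\psi\|_p:=\big\|\max_{t\in\mathcal T}|\psi_t|\big\|_{L^p}<\infty .$$

Continuity is no restriction when $\mathcal T$ is finite.

We are given a reward $Y\in\mathcal S^2$, a terminal reward $Y_\infty\in L^2(\mathcal F_\infty)$, and a probability measure $m$ with support $\mathcal T$. Set $\beta_t=m([t,\infty))$, $\beta_\infty=0$ and $|\psi|_m^2=\mathbb E\int\psi^2dm$. For each *level* $k\in\mathbb R$, consider

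$$v_k(\tau)=\mathbb E[Y_\tau-k\beta_\tau],\qquad v_k^\diamond=\sup_\tau v_k(\tau).$$

The problem of interest corresponds to one level, denoted by $\kappa$. For $L\in\mathcal S^2$, define

$$M_{t,u}=\max_{s\in[t,u]}L_s,\qquad B_t(L)=\int_{[t,\infty)}M_{t,u}\,m(du),\qquad \tau_k(L)=\min\{t:L_t\ge k\},$$

with $B_\infty=0$. The maxima of $L'$ and $L^\diamond$ are written $M'$ and $M^\diamond$.

**Definition 2.1.** An *index* is a process $L^\diamond\in\mathcal S^2$ such that $\mathbb E[Y_\tau-Y_\infty]=\mathbb E[B_\tau(L^\diamond)]$ for every stopping time $\tau$.

Taking $\tau=t$ on an event in $\mathcal F_t$ and $\tau=\infty$ elsewhere gives

$$Y_t=\mathbb E[Y_\infty+B_t(L^\diamond)\mid\mathcal F_t].\tag{2.1}$$

The following facts go back to [25, 1, 2]. Appendix A proves them in the present setting.

**Proposition 2.1.**

1. *If $L^\diamond$ is an index, then for all $k$ and $\tau$,*
$$v_k(\tau)=\mathbb EY_\infty+\mathbb E\!\int 1_{\{\tau\le u\}}(M^\diamond_{\tau,u}-k)\,m(du),$$
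$$v_k^\diamond=v_k(\tau_k(L^\diamond))=\mathbb EY_\infty+\mathbb E\!\int(M^\diamond_{0,u}-k)^+m(du).$$
2. *Let $L\in\mathcal S^2$. Suppose that, for every $k$ and every stopping time $\sigma$, the time $\min\{t\ge\sigma:L_t\ge k\}$ maximizes $v_k$ over $\tau\ge\sigma$. Then $L$ is an index.*
3. *If $\mathcal T$ is finite, an index exists.*

**Assumption 2.1.** *An index $L^\diamond$ exists.*

This is assumed from now on. It is automatic for finitely many dates. American options for which it fails will be reached through Bermudan ones, in Theorem 5.3(3).

**Remark 2.1.** We may *cut* $[0,T]$ at dates $0=t_0<t_1<\dots<t_N\le T$. This means replacing it by the disjoint union of the intervals $[t_j,t_{j+1}]$, where $t_{N+1}=T$, translated apart. Each $t_j$ with $j\ge1$ then has a left and a right copy, with the same reward and the same $\sigma$-field. An atom of $m$ is assigned to the right copy. The stopping problems are unchanged and an index remains an index, but step processes on the grid $\{t_j\}$ now have continuous paths.

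### 2.1 Financial examples

In the first two examples, $\mathcal T$ is finite with last date $T$.

**Example 1 (General rewards).** Let $X$ be a Markov process in $\mathbb R^d$. Take $Y_t=\varphi(t,X_t)$, $Y_\infty=Y_T$, $m$ uniform and $\kappa=0$. Then $v_\kappa(\tau)=v(\tau\wedge T)$. We set $\lambda=1$ and $\Xi(x)=x$.

**Example 2 (Calls).** Let $X$ be a Markov process in $(0,\infty)^d$ whose law from $cx$ is that of $cX$ from $x$, for all $c>0$. Let $\alpha>0$ be continuous and positively homogeneous, with $\alpha(X_t)$ integrable from every initial condition. For $\varphi=e^{-rt}(\alpha-\kappa)^+$ with $r,\kappa>0$, take

$$Y_t=e^{-rt}\alpha(X_t),\qquad Y_\infty=0,\qquad\beta_t=e^{-rt}.$$

The level is the strike, and $\tau=\infty$ means that the option lapses. Thus $v_\kappa(\tau)\le v(\tau\wedge T)$ and $v_\kappa^\diamond=v^\diamond$. We set $\lambda=\alpha(X)$ and $\Xi(x)=x/\alpha(x)$. This covers the max-call and the min-call of [22].

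In both examples, Appendix A shows that

$$L_t^\diamond=\lambda_t\,g^\diamond(t,\Xi(X_t))\tag{2.2}$$

for a Borel function $g^\diamond$. In Example 1, it is optimal to stop in $\{g^\diamond\ge0\}$. In Example 2, the optimal boundary is $f^\diamond=\kappa/(g^\diamond)^+$.

**Example 3 (American options with a continuous index).**

(a) Consider Example 2 on $[0,T]$, cut at $T$, with $X$ continuous and strong Markov. Suppose that a continuous $f^\diamond$, defined up to time $T$ and with values in $[\kappa,\infty)$, is the optimal boundary before maturity from every initial condition. This is classical for one Black–Scholes asset with positive dividends.

Label the right copy of maturity by $T+1$. Put $g^\diamond=\kappa/f^\diamond$ on $[0,T]$ and $g^\diamond(T+1,\cdot)=1$. By scaling, the optimal boundary for the strike $k>0$ is $kf^\diamond/\kappa$. Letting $k\downarrow0$ shows that immediate exercise is optimal for $k=0$, hence for all $k\le0$. By Proposition 2.1(2), the process (2.2) is an index.

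(b) Consider Example 1 on $[0,T]$, with $X=W$ a Brownian motion in $\mathbb R^d$ and $\varphi\in C_b^3$. Put $h=-T(\partial_t+\frac12\Delta)\varphi$. By Itô's formula and scaling, the stopping region at level $k$ before maturity is $\{g^\diamond\ge k\}$, where

$$g^\diamond(t,x)=\inf_{\tau\le1,\ \mathbb E\tau>0}\ \frac1{\mathbb E\tau}\,\mathbb E\!\int_0^\tau h\big(t+(T-t)s,\ x+\sqrt{T-t}\,W_s\big)\,ds .$$

Since $h$ is Lipschitz and $\mathbb E\int_0^\tau|W_s|ds\le\sqrt d\,\mathbb E\tau$, these ratios are equicontinuous in $(t,x)$. So $g^\diamond$ is bounded and continuous. First entry into the stopping region is optimal [19], and (2.2) is again an index.

## 3 Relaxed stopping rules

Following [21, 22], we surround the stopping region $\{L\ge\kappa\}$ by a fuzzy region of width $\varepsilon$. Our relaxed rule is the hitting time of a random level, $\tau_{\kappa-\varepsilon U}(L)$, where $U$ is independent and uniform on $[0,1]$. Given the path, its law $\mu_L^\varepsilon$ satisfies

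$$\mu_L^\varepsilon([0,t])=\max_{s\le t}\ \big(1-(\kappa-L_s)/\varepsilon\big)^+\wedge1 .$$

The maximum replaces the product over dates used in [22], so the rule makes sense in continuous time. Its value is denoted by $v_\kappa(\mu_L^\varepsilon)$.

We measure the quality of $L$ by

$$\operatorname{Reg}(L)=\int_{\mathbb R}\big[v_k^\diamond-v_k(\tau_k(L))\big]\,dk,\qquad \operatorname{Err}(L)=\operatorname{Reg}(L)+\tfrac12|L-L^\diamond|_m^2 .$$

**Lemma 3.1.** *For all $L\in\mathcal S^2$ and $\varepsilon>0$,*

$$v_\kappa^\diamond-v_\kappa(\mu_L^\varepsilon)\le\frac{\operatorname{Reg}(L)}{\varepsilon}+\frac\varepsilon2 .$$

*Proof.* Let $k\le\kappa$. Since $0\le\beta\le1$, we have $v_\kappa^\diamond\le v_k^\diamond$ and $v_\kappa(\tau)\ge v_k(\tau)-(\kappa-k)$. Take $\tau=\tau_k(L)$ and average over $k\in[\kappa-\varepsilon,\kappa]$. ∎

We next compute $\operatorname{Reg}(L)$ through last passage times. Fix a path of $L$ and a date $u$. For $k\in(L_u,M_{0,u}]$, let

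$$\gamma_k=\max\{t\le u:L_t\ge k\}<u .$$

Let $\nu_u$ be the image of Lebesgue measure on $(L_u,M_{0,u}]$ under $k\mapsto\gamma_k$. We have $\gamma_k\ge t$ exactly when $k\le M_{t,u}$. Also $L_{\gamma_k}\ge k>L_s$ for $s\in(\gamma_k,u]$. Hence $\nu_u$ is a positive measure on $[0,u)$ with

$$\nu_u([t,u])=M_{t,u}-L_u\quad(t\le u),\qquad L_t=M_{t,u}\quad\text{for }\nu_u\text{-a.e. }t.\tag{3.1}$$

We write $\nu'_u$ and $\nu_u^\diamond$ for the measures of $L'$ and $L^\diamond$.

**Lemma 3.2.** *For all $L\in\mathcal S^2$,*

$$\operatorname{Reg}(L)=\mathbb E\!\int\Big[\tfrac12(M_{0,u}-M^\diamond_{0,u})^2+\int(M_{0,u}-M_{0,t})\,\nu_u^\diamond(dt)\Big]m(du).$$

*Proof.* Write $\tau_k=\tau_k(L)$, so that $\{\tau_k\le u\}=\{k\le M_{0,u}\}$. By Proposition 2.1(1), $v_k^\diamond-v_k(\tau_k)$ is the expected $m(du)$-integral of

$$\Big[(M^\diamond_{0,u}-k)^+-1_{\{k\le M_{0,u}\}}(M^\diamond_{0,u}-k)\Big]+1_{\{\tau_k\le u\}}\big(M^\diamond_{0,u}-M^\diamond_{\tau_k,u}\big).$$

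The bracket equals $|M^\diamond_{0,u}-k|$ for $k$ between $M_{0,u}$ and $M^\diamond_{0,u}$, and vanishes otherwise. Its integral in $k$ is $\frac12(M_{0,u}-M^\diamond_{0,u})^2$.

By (3.1), the second term equals $\int1_{\{t<\tau_k\le u\}}\nu_u^\diamond(dt)$. Moreover, $t<\tau_k\le u$ exactly when $M_{0,t}<k\le M_{0,u}$. Tonelli's theorem completes the proof. ∎

## 4 Monotonicity of the boundary equation

For a path of $L$, define the signed measures

$$\rho_u=L_u\delta_u+\nu_u,\qquad A(L)=\int\rho_u\,m(du).$$

By (3.1), $\rho_u([t,u])=M_{t,u}$. Hence the tails and the total variation of $A(L)$ satisfy

$$A(L)([t,\infty))=B_t(L),\qquad |A(L)|\le\int\big(2|L_u|+|M_{0,u}|\big)m(du)\le3\max|L| .\tag{4.1}$$

A *grid* is a finite set $\pi\subset\mathcal T$ containing $0$. Let $t^+$ be the successor of $t\in\pi$ in $\pi\cup\{\infty\}$. For $t\in\mathcal T$, let $\pi(t)$ be the last grid point not after $t$. Put $\psi_t^\pi=\psi_{\pi(t)}$ and $|\pi|=\sup_t(t-\pi(t))$. For $L,\psi\in\mathcal S^2$, set

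$$H^\pi(L,\psi)=\sum_{t\in\pi}\psi_t\big[(B_t(L)-B_{t^+}(L))-(Y_t-Y_{t^+})\big].$$

This random variable does not involve the unknown $L^\diamond$. By (2.1) and (4.1), however,

$$\mathbb E\,H^\pi(L,\psi)=\mathbb E\!\int\psi^\pi\,d\big(A(L)-A(L^\diamond)\big).\tag{4.2}$$

Dominated convergence therefore allows us to define

$$\langle G(L),\psi\rangle:=\lim_{|\pi|\to0}\mathbb E\,H^\pi(L,\psi)=\mathbb E\!\int\psi\,d\big(A(L)-A(L^\diamond)\big).\tag{4.3}$$

**Theorem 4.1.** *For all $L,L'\in\mathcal S^2$,*

$$\langle G(L)-G(L'),L-L'\rangle\ \ge\ \tfrac12|L-L'|_m^2+\tfrac12|M_{0,\cdot}-M'_{0,\cdot}|_m^2 .\tag{4.4}$$

*The index $L^\diamond$ is the unique zero of $G$ in $\mathcal S^2$, and*

$$\langle G(L),L-L^\diamond\rangle\ \ge\ \operatorname{Err}(L).\tag{4.5}$$

*Proof.* *Step 1.* Fix paths of $L,L'$ and a date $u$. Abbreviate $M_t=M_{t,u}$ and $M'_t=M'_{t,u}$, and let $\eta=\rho_u-\rho'_u$. Decompose

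$$L-L'=(M-M')-(M-L)+(M'-L').$$

The function $M-L$ is nonnegative. It vanishes at $u$ and, by (3.1), $\nu_u$-almost everywhere. The same is true of $M'-L'$ with $\nu'_u$. Integrating against $\eta$ thus gives

$$\int(L-L')\,d\eta=\int(M-M')\,d\eta+\int(M-L)\,d\nu'_u+\int(M'-L')\,d\nu_u .$$

Since $M_t-M'_t=\eta([t,u])$, the symmetry of $\eta\otimes\eta$ yields

$$\int(M-M')\,d\eta=\iint1_{\{s\ge t\}}\,\eta(ds)\,\eta(dt)=\tfrac12\eta([0,u])^2+\tfrac12\sum_t\eta(\{t\})^2 .$$

We keep only the atom $\eta(\{u\})=L_u-L'_u$ and obtain

$$\int(L-L')\,d(\rho_u-\rho'_u)\ge\tfrac12(L_u-L'_u)^2+\tfrac12(M_{0,u}-M'_{0,u})^2+\int(M_{t,u}-L_t)\,\nu'_u(dt).\tag{4.6}$$

*Step 2.* Drop the last term of (4.6), integrate against $m(du)$ and take expectations. This proves (4.4). By (4.3), $G(L^\diamond)=0$. If also $G(L)=0$, then (4.4) gives $|L-L^\diamond|_m=0$. As the paths are continuous and $m$ has full support, $L=L^\diamond$.

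*Step 3.* Take $L'=L^\diamond$ in (4.6). For $t\le u$,

$$M_{0,u}-M_{0,t}=(M_{t,u}-M_{0,t})^+\le M_{t,u}-L_t .$$

So the last two terms of (4.6) dominate the bracket in Lemma 3.2. Integrating proves (4.5). ∎

In applications, $L^\diamond$ only lies near the approximating class. The next estimate allows for this and requires no bound on the size of $L$.

**Corollary 4.1.** *If $L,\Lambda\in\mathcal S^2$ and $\|\Lambda-L^\diamond\|_2\le a$, then*

$$\operatorname{Err}(L)\le2\langle G(L),L-\Lambda\rangle+12a\|L^\diamond\|_2+10a^2 .$$

*Proof.* Put $e_u=L_u-L_u^\diamond$ and $\tilde e_u=M_{0,u}-M^\diamond_{0,u}$. By (4.1),

$$|A(L)|+|A(L^\diamond)|\le6\max|L^\diamond|+\int(2|e|+|\tilde e|)\,dm .$$

Lemma 3.2 gives $|e|_m^2+|\tilde e|_m^2\le2\operatorname{Err}(L)$. By the Cauchy–Schwarz inequality, the last integral has $L^2$ norm at most $\sqrt{10\operatorname{Err}(L)}$. Hence

$$\langle G(L),\Lambda-L^\diamond\rangle\le a\Big(6\|L^\diamond\|_2+\sqrt{10\operatorname{Err}(L)}\Big)\le6a\|L^\diamond\|_2+5a^2+\tfrac12\operatorname{Err}(L).$$

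Combine this with (4.5). ∎

## 5 Application to neural stopping boundaries

We first explain why we do not train by gradient ascent.

**Example 4.** Let $X_0,X_1,X_2$ be independent standard exponentials and $\varphi(t,x)=x$. Use thresholds $f_0,f_1\ge0$ at the first two dates, and stop at the third. The value is

$$c+(f_0+1-c)e^{-f_0},\qquad c=1+f_1e^{-f_1}.$$

Its maximum exceeds $1.6$ and is attained at $f_0=1+1/e$, $f_1=1$. The affine family $f_0=1+(1-\theta)/e$, $f_1=1+K\theta$ contains this optimum at $\theta=0$.

As $K\to\infty$, the value converges to $1+f_0e^{-f_0}$, uniformly in $\theta\in[\frac12,\frac32]$. The limit has its unique maximum at $\theta=1$, equal to $1+1/e$. For large $K$, the value therefore has a local maximum below $1.4$. The same holds for the relaxed value of [22] when $\varepsilon$ is small, since it converges uniformly to the strict value.

Now fix a grid $\pi$. For Bermudan options $\pi=\mathcal T$. For American options we cut $[0,T]$ at the grid dates and let $\pi$ consist of their right copies.

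Let $\Theta$ be a closed convex subset of a Euclidean space, with projection $\Pi$. Let $(L^\theta)_{\theta\in\Theta}$ be step processes on $\pi$, continuously differentiable in $\theta$, with $L^\theta,\nabla L^\theta\in\mathcal S^2$. By (4.2), the vector $H^\pi(L^\theta,\nabla L^\theta)$ is an unbiased estimate of $\langle G(L^\theta),\nabla L^\theta\rangle$. It is computed from the backward recursion

$$B_t(L^\theta)=(\beta_t-\beta_s)L_t^\theta+B_s(L^\theta),\qquad s=\min\{u\in\pi:u>t,\ L_u^\theta>L_t^\theta\}.\tag{5.1}$$

With a stack of successive records, this takes $O(\#\pi)$ operations in total.

> **Algorithm 1 (Monotone training of a stopping boundary).**
>
> **Given:** number of iterations $I$, learning rates $\zeta_i$, fuzzy width $\varepsilon$.
>
> I. **Initialize** $\theta_0\in\Theta$.
>
> II. For $i=0,\dots,I-1$:
> 1. **Simulate** a new independent path on $\pi$.
> 2. **Compute** $H_i=H^\pi(L^{\theta_i},\nabla L^{\theta_i})$ by (5.1).
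> 3. **Update** $\theta_{i+1}=\Pi(\theta_i-\zeta_iH_i)$.
>
> III. **Return** $\hat L=L^{\theta_i}$, with $i$ uniform in $\{0,\dots,I-1\}$, and the rule $\mu^\varepsilon_{\hat L}$.

Once $U$ is drawn, the returned rule is a strict hitting time. Relaxation plays no part in the training. Below, expectations of functions of $\hat L$ are taken over the randomness of the algorithm.

### 5.1 Convergence analysis: general parametrizations

**Theorem 5.1.** *Suppose that $\mathbb E|H^\pi(L^\theta,\nabla L^\theta)|^2\le D^2$ on $\Theta$.*

1. *Let $\bar\theta\in\Theta$ satisfy $|\bar\theta-\theta_0|\le R$ and*
$$\big\|L^\theta+\nabla L^\theta\cdot(\bar\theta-\theta)-L^\diamond\big\|_2\le a\qquad\text{for all }\theta\in\Theta.\tag{5.2}$$
*With $\zeta_i=R/(D\sqrt I)$,*
$$\mathbb E\operatorname{Err}(\hat L)\le\frac{2RD}{\sqrt I}+12a\|L^\diamond\|_2+10a^2 .$$
2. *Let $L^\theta$ be linear in $\theta$, with $|L^\theta|_m^2\ge c|\theta|^2$ for all vectors $\theta$ and some $c>0$. Suppose that $L^\diamond=L^{\bar\theta}$ with $\bar\theta\in\Theta$. Take $\zeta_i=4/(c(i+2))$, and in step III select $i$ with probability proportional to $i+1$. Then*
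$$\mathbb E\operatorname{Err}(\hat L)\le\frac{8D^2}{cI}.$$

**Remark 5.1.** Corollary 4.1 also describes the rest points of the mean dynamics, for any architecture. If $\langle G(L^\theta),\nabla L^\theta\rangle=0$, then $\operatorname{Err}(L^\theta)\le12a\|L^\diamond\|_2+10a^2$, where $a$ is the distance from $L^\diamond$ to the affine tangent space at $\theta$. In particular, an affine family containing $L^\diamond$ has no spurious rest point.

*Proof of Theorem 5.1.* We use the standard recursions of stochastic approximation [17, 15]. Put

$$\Delta_i=\mathbb E|\theta_i-\bar\theta|^2,\qquad E_i=\mathbb E\operatorname{Err}(L^{\theta_i}),\qquad\Lambda_i=L^{\theta_i}+\nabla L^{\theta_i}\cdot(\bar\theta-\theta_i).$$

The projection is nonexpansive and the $i$-th path is independent of $\theta_i$. Therefore

$$\Delta_{i+1}\le\Delta_i-2\zeta_i\,\mathbb E\langle G(L^{\theta_i}),L^{\theta_i}-\Lambda_i\rangle+\zeta_i^2D^2 .$$

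In case (1), Corollary 4.1 gives

$$E_i\le\frac{\Delta_i-\Delta_{i+1}}{\zeta_i}+\zeta_iD^2+12a\|L^\diamond\|_2+10a^2 ,$$

and we average over $i$.

In case (2), $\Lambda_i=L^\diamond$ and $2E_i\ge E_i+c\Delta_i/2$. So (4.5) gives

$$E_i\le\frac c4\big(i\Delta_i-(i+2)\Delta_{i+1}\big)+\frac{4D^2}{c(i+2)} .$$

After multiplication by $i+1$ the first term telescopes, whence $\sum_{i<I}(i+1)E_i\le4D^2I/c$. Divide by $I(I+1)/2$. ∎

### 5.2 Convergence analysis: neural networks

We now verify these hypotheses for a network in the setting of Section 2.1.

**Assumption 5.1.** *We have $\|\lambda\|_4\le1$, and there is $\Gamma$ such that, for all vector-valued $\psi\in\mathcal S^4$,*

$$\Big\|\sum_{t\in\pi}\psi_t(Y_{t^+}-Y_t)\Big\|_{L^2}\le\Gamma\|\psi\|_4 .$$

When $\lambda\in\mathcal S^4$, the first condition is a choice of currency unit. For the second, suppose that $Y=Y^1+Y^2$, with $Y^1$ a martingale and $Y^2$ of finite variation. The Itô isometry and Hölder's inequality give the constant

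$$\Gamma=\big\|[Y^1]_\infty^{1/2}\big\|_{L^4}+\Big\|\int|dY^2|\Big\|_{L^4}\tag{5.3}$$

for all grids at once. On finitely many dates, fourth moments of the rewards suffice.

Fix an input scale $\varsigma\ge1$ and let $q=d+3$. The map

$$z(y)=\frac1{\sqrt2}\Big(1,\ \frac{(\varsigma,y)}{\sqrt{\varsigma^2+|y|^2}}\Big)$$

embeds $\mathbb R^{d+1}$ homeomorphically into $\mathbb S=\{z\in\mathbb R^q:|z|=1,\ z_1=1/\sqrt2\}$. Put $Z_t=z(t,\Xi(X_t))$. For even $n$ and $\theta=(c_j,w_j)_{j\le n}$, define

$$g^\theta(z)=\frac1{\sqrt n}\sum_{j=1}^nc_j\tanh(w_j\cdot z),\qquad L^\theta=\big(\lambda\,g^\theta(Z)\big)^\pi .$$

Both layers are trained. Initially $c_j=(-1)^j$, and the vectors $w_{2j-1}=w_{2j}$, $j\le n/2$, are independent standard Gaussians. Thus $g^{\theta_0}=0$. The set $\Theta$ is the ball of radius $R$ around $\theta_0$.

As in [20], we compare with the class

$$\mathcal G_R=\big\{z\mapsto\mathbb E[\phi(w)\tanh(w\cdot z)]\ :\ |\phi|\le R\big\},\qquad w\sim N(0,I_q).$$

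The errors of approximation and of time discretization are

$$a_R=\inf_{g\in\mathcal G_R}\|\lambda g(Z)-L^\diamond\|_2,\qquad\omega(\pi)=\|(L^\diamond)^\pi-L^\diamond\|_2 .$$

For Bermudan options, $\omega(\pi)=0$.

**Theorem 5.2.** *Let Assumption 5.1 hold and $1\le R\le\sqrt n$. Set $D=15R+3\Gamma$ and $\zeta_i=R/(D\sqrt I)$. Then*

$$\mathbb E\operatorname{Err}(\hat L)\le\mathcal E:=\frac{2RD}{\sqrt I}+12\bar a\|L^\diamond\|_2+10\bar a^2,\qquad\bar a=a_R+\omega(\pi)+\frac{6(R\sqrt q+R^3)}{\sqrt n}.$$

*With $\varepsilon=\sqrt{2\mathcal E}$, the trained rule satisfies $\mathbb E\,v_\kappa(\mu^\varepsilon_{\hat L})\ge v_\kappa^\diamond-\sqrt{2\mathcal E}$.*

**Remark 5.2.** Only the optimal index has to be approximable. Nothing is required of the value function or of the iterates. Apart from the term $\sqrt{q/n}$, the dimension and the dates enter only through $\Gamma$, $\|L^\diamond\|_2$, $a_R$ and $\omega(\pi)$.

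*Proof of Theorem 5.2.* *Step 1.* On $\Theta$ we have $\sum_jc_j^2\le(\sqrt n+R)^2\le4n$. For $z\in\mathbb S$, it follows that $|\nabla g^\theta(z)|\le\sqrt5$, and hence $|g^\theta(z)|\le\sqrt5R$. By (4.1) and Assumption 5.1,

$$\|H^\pi(L^\theta,\nabla L^\theta)\|_{L^2}\le15R\|\lambda\|_4^2+\sqrt5\,\Gamma\|\lambda\|_4\le D .$$

The Hessian of $g^\theta(z)$ in $\theta$ is block diagonal. Its $j$-th block has norm at most $(1+|c_j|)/\sqrt n\le3R/\sqrt n$. Thus, for $\theta,\bar\theta\in\Theta$,

$$|g^\theta+\nabla g^\theta\cdot(\bar\theta-\theta)-g^{\bar\theta}|\le6R^3/\sqrt n\qquad\text{on }\mathbb S.\tag{5.4}$$

*Step 2.* Let $g\in\mathcal G_R$ have weight function $\phi$. Obtain $\bar\theta$ from $\theta_0$ by adding $\phi(w_j)/\sqrt n$ to each $c_j$. Then $\bar\theta\in\Theta$, and

$$g^{\bar\theta}(z)=\frac2n\sum_{j\le n/2}\phi(w_{2j})\tanh(w_{2j}\cdot z)$$

is an average of independent functions with mean $g$.

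Put $\xi=\sup_{\mathbb S}|g^{\bar\theta}-g|$. Symmetrization with independent signs $\epsilon_j$ costs a factor $2$ in $L^2$. The contraction principle [16, Theorem 4.12] states that applying $1$-Lipschitz maps vanishing at zero to the coordinates at most doubles the $L^2$ norm of a Rademacher supremum. We apply it, conditionally on the weights, to the maps $\phi(w_{2j})\tanh(\cdot)/R$. This gives

$$\|\xi\|_{L^2}\le4R\,\Big\|\frac2n\sum_{j\le n/2}\epsilon_jw_{2j}\Big\|_{L^2}=4R\sqrt{2q/n}\le6R\sqrt{q/n}.$$

*Step 3.* Conditionally on $\theta_0$, estimate (5.4) shows that (5.2) holds with

$$a=\|\lambda g(Z)-L^\diamond\|_2+\omega(\pi)+\xi+6R^3/\sqrt n .$$

Apply Theorem 5.1(1), average over $\theta_0$, and take the infimum over $g$. The last assertion follows from Lemma 3.1. ∎

### 5.3 Convergence analysis: Bermudan and American options

It remains to control $a_R$. Write $|P|_1$ for the sum of the absolute values of the coefficients of a polynomial $P$.

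**Lemma 5.1.** *For each $J$ there is a constant $C_J$, independent of $q$, with the following property. Every polynomial $P$ of degree at most $J$ is within $C_J|P|_1^2/R$ of an element of $\mathcal G_R$, uniformly on $\mathbb S$.*

*Proof.* Let $h_j$ be the monic Hermite polynomials, and put $s_j=\mathbb E[h_j(w_1)\tanh w_1]$, where $w_1$ is a standard normal variable. Since $\tanh$ is not a polynomial, we can fix $j\ge J$ with $s_j\ne0$. Multiplying monomials by powers of $\sqrt2z_1=1$, we may write on $\mathbb S$

$$P(z)=\sum_{|\mathbf j|=j}p_{\mathbf j}z^{\mathbf j},\qquad\sum|p_{\mathbf j}|\le2^{j/2}|P|_1 .$$

For $|z|=1$ and $y\in\mathbb R^q$,

$$\mathbb E\big[e^{y\cdot w-|y|^2/2}\tanh(w\cdot z)\big]=\mathbb E\tanh(w_1+y\cdot z)=\sum_i\frac{s_i}{i!}(y\cdot z)^i .$$

Comparing coefficients in $y$ gives $\mathbb E[h_{\mathbf j}(w)\tanh(w\cdot z)]=s_jz^{\mathbf j}$ for the product Hermite polynomials $h_{\mathbf j}$ with $|\mathbf j|=j$. So $P$ is represented by $\phi=s_j^{-1}\sum p_{\mathbf j}h_{\mathbf j}$, and

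$$\mathbb E\phi^2\le s_j^{-2}\,2^j\,j!\,|P|_1^2 .$$

Replacing $\phi$ by $\phi1_{\{|\phi|\le R\}}$ changes the represented function by at most $\mathbb E\phi^2/R$. ∎

**Theorem 5.3.** *Run Algorithm 1 as in Theorem 5.2, with a fixed input scale.*

1. *(Bermudan options.) In Examples 1 and 2, suppose that $Y\in\mathcal S^4$. Then*
$$\lim_{R\to\infty}\ \limsup_{n,I\to\infty}\ \mathbb E\operatorname{Err}(\hat L)=0 .$$
2. *(American options with a continuous index.) Suppose that (2.2) holds with $g^\diamond$ and the paths of $X$ continuous, as in Example 3. Suppose also that $\|\lambda\|_4\le1$ and that (5.3) is finite. Then*
$$\lim_{R\to\infty}\ \limsup_{n,I\to\infty,\ |\pi|\to0}\ \mathbb E\operatorname{Err}(\hat L)=0 ,$$
*with no relation required between $n$, $I$ and $|\pi|$.*
3. *(General American options.) Let $X$ be Markov on $[0,T]$. Suppose that $\varphi(t,X_t)$ is right-continuous and that $\sup_t|\varphi(t,X_t)|\in L^4$. For every $\delta>0$, there are a finite set of dates and parameters $R,n,I,\varepsilon$ such that the rule trained on these dates has expected reward at least $v^\diamond-\delta$, where $v^\diamond$ is the American value.*

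*Proof.* For (1) and (2), we show that $a_R\to0$. By the Weierstrass theorem and Lemma 5.1, it suffices to approximate $L^\diamond$ in $\mathcal S^2$ by $\lambda g(Z)$ with $g\in C(\mathbb S)$. We regard $g^\diamond$ as a function on a subset $E$ of $\mathbb S$.

In case (1), $g^\diamond$ is square integrable for the finite measure $\sum_t\mathbb E[\lambda_t^2;Z_t\in\cdot\,]$. Continuous functions are dense in the corresponding $L^2$ space, whose norm dominates $\|\lambda g(Z)\|_2$.

In case (2), truncation and dominated convergence allow us to assume that $g^\diamond$ is bounded. As in [22], we use inf convolutions,

$$g_j(z)=\inf_{z'\in E}\big[g^\diamond(z')+j|z-z'|\big].$$

They are continuous on $\mathbb S$ and increase to $g^\diamond$ on $E$. Each path of $Z$ has compact range in $E$, so Dini's theorem makes the convergence uniform along it. Dominated convergence gives $\lambda g_j(Z)\to L^\diamond$ in $\mathcal S^2$. It also gives $\omega(\pi)\to0$, while $a_R$ and $\Gamma$ do not depend on $\pi$.

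Assertions (1) and (2) now follow from Theorem 5.2.

For (3), take a $\delta/4$-optimal stopping time and round it up to a uniform grid. By right-continuity and dominated convergence, the Bermudan value on a fine grid is at least $v^\diamond-\delta/2$. Apply (1) on this grid to obtain $\mathbb E\operatorname{Err}(\hat L)\le\delta^2/8$, and use Lemma 3.1 with $\varepsilon=\delta/2$. ∎

### 5.4 Convergence analysis: many assets

Consider the Black–Scholes model

$$X_t^i=x_i\exp\big((b_i-\tfrac12|\Sigma_i|^2)t+\Sigma_i\cdot W_t\big),\qquad i=1,\dots,d,$$

where $W$ is a Brownian motion in $\mathbb R^d$ and $|b_i|,|\Sigma_i|\le K$. Let $\varphi=e^{-rt}(\alpha-\kappa)^+$ with $0\le r\le K$ and $\kappa\geq0$. Assume that $\alpha>0$ is convex, positively homogeneous and nondecreasing in each coordinate, as for max-calls and basket calls. Choose the currency unit so that $\|\max_{t\le T}\alpha(X_t)\|_{L^4}=1$. We use the formulation of Example 1, with state $W$ and level $0$.

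**Theorem 5.4.** *For all $T,K,\delta>0$ there is $C$ such that the following holds for every $d\ge2$ and every such American option. With at most $C$ dates and suitable $\varsigma,R,n,I\le d^C$, Algorithm 1 returns a rule with expected reward at least $v^\diamond-\delta$.*

*Proof.* Constants $C$ depend only on $T,K,\delta$ and may change from line to line. Monotonicity and homogeneity give $\alpha(xe^y)\le e^{\max_i|y_i|}\alpha(x)$, where $xe^y$ is taken componentwise.

*Step 1.* Round a stopping time $\tau$ up to the next multiple $\tau'$ of $T/N$. Jensen's inequality yields

$$\mathbb E[\varphi(\tau',X_{\tau'})\mid\mathcal F_\tau]\ge\varphi(\tau,X_\tau)-2KT\alpha(X_\tau)/N .$$

Fix $N=\lceil4KT/\delta\rceil$. The Bermudan value on these dates is at least $v^\diamond-\delta/2$, and we may take $\Gamma=2N$. By Lemma 3.1 with $\varepsilon=\delta/2$, it remains to achieve $\mathcal E\le\delta^2/8$.

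*Step 2.* Write the Bermudan index as $\ell_t(W_t)$, and put $\Phi_t(w)=\sum_{u\ge t}\mathbb E[\alpha(X_u)\mid W_t=w]$. We claim that

$$|\ell_t(w)|\le C\Phi_t(w),\qquad|\ell_t(w+y)-\ell_t(w)|\le C|y|\,\Phi_t(w)\quad\text{for }|y|\le1 .$$

This follows by backward induction in (A.1), whose left side has slope at least $1/(N+1)$ in $k$. At $k=0$, both sides are bounded by $C\Phi_t(w)$. Shifting $w$ by $y$ shifts the future path by $y$. By the induction hypothesis, this changes each side by at most $C|y|\Phi_t(w)$, uniformly in $k$. The claim follows.

Consequently, $\|L^\diamond\|_2\le C$ and $\mathbb E|\nabla\ell_t(W_t)|^2\le C$. We can thus fix $\eta>0$, independent of $d$, such that $\bar a\le4\eta$ implies

$$12\bar a\|L^\diamond\|_2+10\bar a^2\le\delta^2/16 .$$

*Step 3.* For $t>0$, truncate the Hermite expansion of $\ell_t(W_t)$ at degree $J$. The squared $L^2$ error is at most $t\,\mathbb E|\nabla\ell_t(W_t)|^2/J$. At most $(d+1)^J$ terms remain, and their coefficients in the orthonormal basis are bounded by $C$. At $t=0$, use the constant $\ell_0(0)$.

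Choose $J$ large, independently of $d$, and interpolate between the dates by Lagrange polynomials. We obtain a polynomial $P$ of degree at most $J+N$ such that

$$|P|_1\le d^C,\qquad\|P(\cdot,W)-L^\diamond\|_2\le\eta .$$

*Step 4.* For $y=(t,W_t)$, the last $d+1$ coordinates of $\sqrt2\,\varsigma\,z(y)$ form the vector $y'=y(1+|y|^2/\varsigma^2)^{-1/2}$. Since $|y'|\le|y|$ and $|y'-y|\le|y|^3/\varsigma^2$,

$$|P(y')-P(y)|\le d^C(1+|y|)^C/\varsigma^2 .$$

This has $\mathcal S^2$ norm at most $\eta$ for some $\varsigma\le d^C$.

Now $P(y')$ is a polynomial in $z$ of degree at most $J+N$, with coefficient sum at most $d^C$. By Lemma 5.1, $a_R\le3\eta$ for some $R\le d^C$. Finally, choose $n\le d^C$ so that $n\ge R^2$ and $\bar a\le4\eta$, and $I\le d^C$ so that $2RD/\sqrt I\le\delta^2/16$. ∎

## 6 Conclusion

The value of a stopping rule is not concave in its boundary, yet the optimal boundary solves a strongly monotone equation. Training along this equation converges globally. This gives guarantees for the trained network itself, for Bermudan and American options.

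The results have some limits. They concern Algorithm 1 rather than the gradient ascent of [21], and we have not tested it numerically. The network analysis is in the wide, nearly linear regime [9], although Theorem 4.1 and Remark 5.1 do not depend on the architecture. The exponent in Theorem 5.4 depends on the accuracy.

Uniformity in the time step is proved only for a continuous index. For boundaries that become infinite or discontinuous, as with the American max-call and min-call, we fix the grid before the network. Whether this order can be dispensed with is open.

## Appendix A. Proof of Proposition 2.1

(1) The formula for $v_k(\tau)$ follows from Definition 2.1 and $\beta_\tau=\int1_{\{\tau\le u\}}m(du)$. Its integrand is at most $(M^\diamond_{0,u}-k)^+$. Equality holds for $\tau=\tau_k(L^\diamond)$. Indeed, this time is at most $u$ exactly when $M^\diamond_{0,u}\ge k$, and then $M^\diamond_{\tau,u}=M^\diamond_{0,u}$.

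(2) Let $\sigma_k=\min\{t\ge\sigma:L_t\ge k\}$ and $V(k)=v_k(\sigma_k)=\sup_{\tau\ge\sigma}v_k(\tau)$. The function $V$ is convex, with subgradient $-\mathbb E\beta_{\sigma_k}$ at $k$. Since $\sigma_k=\infty$ for $k>\max L$, dominated convergence gives $V(k)\to\mathbb EY_\infty$ as $k\to\infty$. Also $\beta_{\sigma_k}=m\{u\ge\sigma:M_{\sigma,u}\ge k\}$. Integrating the subgradient, we find

$$V(k)=\mathbb EY_\infty+\mathbb E\!\int_{u\ge\sigma}(M_{\sigma,u}-k)^+m(du).$$

Adding $k\,\mathbb E\beta_{\sigma_k}$ gives

$$\mathbb E[Y_{\sigma_k}-Y_\infty]=\mathbb E\!\int_{u\ge\sigma}M_{\sigma,u}1_{\{M_{\sigma,u}\ge k\}}\,m(du).$$

As $k\to-\infty$, eventually $\sigma_k=\sigma$ on each path. Dominated convergence yields the identity of Definition 2.1.

(3) Proceed backward in time. Given $L^\diamond_s$ for $s>t$, consider the equation in $k$

$$\mathbb E\Big[\sum_{u\ge t}m(\{u\})\big(k\vee\max_{t<s\le u}L_s^\diamond\big)\,\Big|\,\mathcal F_t\Big]=Y_t-\mathbb E[Y_\infty\mid\mathcal F_t].\tag{A.1}$$

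Here $\max\varnothing=-\infty$, and we use a regular conditional distribution. The left side is continuous in $k$, with slopes between $m(\{t\})>0$ and $1$. The equation therefore has a unique solution $L_t^\diamond$, which is $\mathcal F_t$-measurable. Comparison with $k=0$ shows that it is square integrable. This gives (2.1), and summing over the events $\{\tau=t\}$ shows that $L^\diamond$ is an index.

In Examples 1 and 2, write (A.1) with the transition kernels. By induction, the solution is a Borel function of $(t,X_t)$. In Example 2, both sides are multiplied by $c$ when $(x,k)$ is replaced by $(cx,ck)$. By uniqueness, the solution is positively homogeneous in $x$. This proves (2.2). ∎
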